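\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{notation}[thm]{Notation}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ah}{\hat{\mathbb A}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{KSB deformation spaces of semi-log-canonical surface pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give explicit equations for the KSB deformation space of every semi-log-canonical surface pair $(S,D)$ at a point of the reduced curve $D$. Its irreducible components are coordinate subspaces, and it is reduced iff the index 1 cover has multiplicity at most $4$. We also list the smoothable germs with nonzero boundary whose coefficients are all $>\frac12$.
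\end{abstract}

\maketitle
\tableofcontents

A stable limit of simple normal crossing surface pairs is a semi-log-canonical (slc) pair $(S,D)$. To understand the moduli space near it, one needs the KSB deformation spaces $\Def_{\rm KSB}(S,D)$ of its singular points.

For points of $D$ where $S$ is normal, Koll\'ar \cite[Thms.~1--2]{Kol24} enumerated the irreducible components of these spaces, and found their dimensions and general fibers. His argument uses 1-parameter families and yields the normalization of each component. It leaves open the scheme structure, which is usually nonreduced. It also does not cover non-normal surfaces, although these are common among stable limits.

In this note we determine the scheme $\Def_{\rm KSB}(S,D)$ itself, at every point of $D$, whether $S$ is normal or not. We work over $\CC$.

\section{Equations and irreducible components}

\begin{notation}[Chain pairs and folded pairs]\label{chain.not}
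Fix $r\geq 1$ and $\ba=(a_1,\dots,a_r)$ with $a_l\in\{2,3,\dots,\infty\}$, and set $x^\infty:=0$. Define the formal germ $S_\ba\subset\Ah^{r+2}$ by
$$
x_ix_j=x_{i+1}x_{j-1}\prod_{i<l<j}x_l^{a_l-2}\qquad (0\leq i,\ \ i+2\leq j\leq r+1).
\eqno{(\ref{chain.not}.1)}
$$
With $D_\ba:=(x_1=\cdots=x_r=0)$, we call $(S_\ba,D_\ba)$ a {\it chain pair.} If all the $a_l$ are finite, it is the cyclic pair $\bigl(\Ah^2,(xy=0)\bigr)/\frac1n(1,q)$, where $\frac n{n-q}=[a_1,\dots,a_r]$ \cite{Rie74}. In general, the entries $\infty$ cut $\ba$ into finite sequences, and $S_\ba$ is the union of the corresponding cyclic quotients, glued along the $x_l$-axes with $a_l=\infty$. (The empty sequence gives a plane.) The multiplicity of $S_\ba$ is $r+1$.

Assume next that $r=2s-1$, that $a_l=a_{2s-l}$, and that $a_s$ is even or $\infty$. If $s>1$, change the signs of some of $x_{s+2},\dots,x_{2s}$ so that $x_sx_{s+2}=-x_{s+1}^{a_{s+1}}$, keeping the other relations $x_{l-1}x_{l+1}=x_l^{a_l}$. Then
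$$
\sigma:\quad x_s\mapsto -x_s,\qquad x_l\mapsto x_{2s-l}\quad (l\neq s)
$$
is an involution of $(S_\ba,D_\ba)$. We call the quotient a {\it folded pair.}
\end{notation}

By (\ref{class.lem}), an slc germ $(S,D)$ with $S$ singular and $D\neq0$ reduced is a chain pair, a folded pair, or a plt cyclic quotient. The last ones are KSB rigid \cite[Prop.~3]{Kol24}. The normal folded pairs are the dihedral pairs of \cite[Thm.~2]{Kol24}.

\begin{notation}[The equations]\label{eq.not}
Let $W_\ba$ be the formal affine space of tuples $f=(f_1,\dots,f_r)$, where
$$
f_l(x)=x^{a_l}+\textstyle\sum_{0\leq m<a_l}c_{l,m}x^m.
$$
In the folded case, let $W^\sigma_\ba$ be the space of tuples such that $f_1,\dots,f_s$ have this form, $f_s$ is even, $f_{s+1}=-f_{s-1}$, and $f_{s+l}=f_{s-l}$ for $l\geq2$. Write $[x^m]g$ for the coefficient of $x^m$ in $g$. For $i,j$ as in (\ref{chain.not}.1) set
$$
\Phi_{ij}(f):=\sum_{\alpha}\ \prod_{i<l<j}\ \bigl[x^{\alpha_{l-1}+\alpha_{l+1}}\bigr]\,f_l(x)^{\alpha_l}.
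\eqno{(\ref{eq.not}.1)}
$$
The sum is over the finitely many integer sequences $\alpha_i,\dots,\alpha_j$ with
$$
\alpha_i=\alpha_j=0,\quad \alpha_{i+1}=\alpha_{j-1}=1,\quad\text{and}\quad 0<\alpha_l\leq r\alpha_{l+1}\ \text{ for } i<l<j-1.
$$
Call $(i,j)$ {\it proper} if $(i,j)\neq(0,r+1)$. Define $V_\ba\subset W_\ba$ and $V_\ba^\sigma\subset W_\ba^\sigma$ by the equations $\Phi_{ij}=0$ for all proper $(i,j)$.

Only finitely many $c_{l,m}$ occur in the equations. So each of these spaces is the product of a finite dimensional germ and a smooth factor, and it makes sense to speak of its components and reducedness.
\end{notation}

\begin{thm}\label{main.thm}
The base of the semi-universal KSB deformation of $(S_\ba,D_\ba)$ is $V_\ba$. The family is given by equations
$$
x_ix_j=P_{ij}(x_{i+1},\dots,x_{j-1}),\quad\text{where}\quad P_{l-1,l+1}=f_l(x_l)\ \text{ and }\ P_{ij}(0)=\Phi_{ij}(f),
$$
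and its boundary is $(x_1=\cdots=x_r=0)$.

The base of the semi-universal KSB deformation of $(S_\ba,D_\ba)/\sigma$ is $V^\sigma_\ba$, and the family is the quotient of such a family by $\sigma$.
\end{thm}

For $\bk\in\mathbb N^r$ set $Q_\bk(y):=\sum k_ly_l^2-2\sum y_ly_{l+1}$. We call $\bk$ a {\it zero chain} if $Q_\bk$ is positive semidefinite but not definite. These are the continued fractions representing zero of \cite{Chr91,Ste91}. Sequences are compared entry by entry.

\begin{thm}\label{comp.thm}{\ }
\begin{enumerate}
\item The irreducible components of $V_\ba$ are the coordinate subspaces
$$
L_\bk:=\{f:\ x^{k_l}\mid f_l\ \text{ for all } l\},
$$
one for each zero chain $\bk\leq\ba$. Over each of them, the general fiber is a smooth surface with a smooth curve.
\item The irreducible components of $V^\sigma_\ba$ are the coordinate subspaces
$$
\{f:\ x^{k_l}\mid f_l\ \text{ for } l<s,\ \ x^{2k_s}\mid f_s\},
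$$
one for each zero chain $(k_1,\dots,k_s)\leq(a_1,\dots,a_{s-1},a_s/2)$. Over each of them, the general fiber has exactly two singular points. These are $A_1$ points on the boundary.
\item $V_\ba$ is reduced iff $r\leq 3$, and the same holds for $V^\sigma_\ba$.
\end{enumerate}
\end{thm}

\begin{rems}{\ }
\begin{enumerate}
\item For finite $\ba$, the zero chains $\bk\leq\ba$ also index the components of $\Def(S_\ba)$ \cite{Chr91,Ste91}, so we recover the bijection of \cite[Thm.~1]{Kol24}. In addition, every component and every intersection of components is smooth. This holds for dihedral pairs as well.
\item For the cone over the rational normal curve of degree $r+1$ we have $f_l=x^2+u_lx$ if $r\geq2$. In degree 5 the ideal of $V_\ba$ is
$$
(u_1u_2,\ u_2u_3,\ u_3u_4,\ u_1u_3+u_2^2,\ u_2u_4+u_3^2).
$$
In degree 4 it is the radical ideal $(u_1u_2,u_2u_3)$. So the nonreducedness noted in \cite[Exmp.~55]{Kol24} starts in degree 5, not 4.
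\end{enumerate}
\end{rems}

{\it Other coefficients.}
KSBA smoothings of normal pairs $(S,dD)$ are described in \cite[Sec.~8]{Kol24} for $d>\frac56$, and the range $\frac12\leq d\leq\frac56$ is left open there. We classify the smoothable pairs for all coefficients $>\frac12$, allowing unequal coefficients and non-normal surfaces. See (\ref{ksba.defn}) for the definition.

\begin{thm}\label{frac.thm}
Let $(S,\Delta)$ be an slc surface germ such that $S$ is singular, all coefficients of $\Delta$ are $>\frac12$, and at least one is $<1$. Then $(S,\Delta)$ has a KSBA smoothing iff it is one of the following, where $1\leq m\leq\infty$.
\begin{enumerate}
\item $\bigl((uv=z^{mn}),\,d(z=0)\bigr)/\frac1n(1,-1,b)$, where $(b,n)=1$.
\item $\bigl((uv=(z^pw^q)^m),\,(1-\theta p)(z=0)+(1-\theta q)(w=0)\bigr)/\!\!/\,\mathbb G_m$. Here $p,q\geq1$ are coprime, $\theta>0$, the weights of $u,v,z,w$ are $1,-1,q,-p$, and one of the coefficients may be $0$. For finite $m$ this pair is
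$$
\bigl(\Ah^2,\,(1-\theta p)(x=0)+(1-\theta q)(y=0)\bigr)/\tfrac1{mpq+1}(q,-p).
$$
\item $\bigl(\Ah^2,d(h=0)\bigr)/G$, where $e\geq1$ and $(h,G)$ is one of
$$
\bigl(x^2+y^{2e+2},\tfrac12(1,1)\bigr),\quad \bigl(x^2+y^{4e+2},\tfrac14(1,1)\bigr),\quad \bigl(x^3+y^3,\tfrac13(1,2)\bigr).
$$
\end{enumerate}
\end{thm}

The normal pairs in (\ref{frac.thm}.1) appear in \cite[Cor.~48]{Kol24}. The normal one-branch cases of (\ref{frac.thm}.2) appear, in terms of dual graphs, in \cite[Exmp.~51]{Kol24}. We do not treat the endpoint $d=\frac12$, where the index 1 cover can be a cusp.

\medskip
{\it Sketch of the proofs.}
For a suitable filtration, the leading forms of (\ref{chain.not}.1) are the monomials $x_ix_j$, whatever $\ba$ is. In Section~\ref{nf.sec} we use this to bring every deformation of the pair to the form $x_{l-1}x_{l+1}=f_l(x_l)$. In Section~\ref{eq.sec} we read these relations as a recursion and solve it in Laurent polynomials. The only obstructions are certain constant terms, which are the $\Phi_{ij}$. Their zero set is found in Section~\ref{comp.sec} using the forms $Q_\bk$. The minimal model program is needed only for Theorem~\ref{frac.thm}.

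\medskip
{\it Related work.}
Equations for $\Def(S)$ of a cyclic quotient were found by Arndt, Brohme and Hamm; see \cite{Ste09}. The $c_{l,m}$ with $m\geq1$ are the $s$-variables used there, and for finite $\ba$ the families over the $L_\bk$ are subfamilies of those in \cite{Chr91,Ste91}. Relations like $x_{l-1}x_{l+1}=f_l(x_l)$ are used to deform unions of toric surfaces in \cite{BR13,GHK15}. The smoothings of (\ref{frac.thm}.2) are toric deformations of the kind introduced in \cite{Alt95}. For deformations of toric pairs with degrees on one ray, see \cite{Fil26}.

\section{Slc pairs with reduced boundary}

\begin{lem}\label{class.lem}
Let $(S,D)$ be an slc surface germ with $S$ singular and $D\neq0$ reduced. Then it is a plt cyclic quotient, a chain pair or a folded pair.
\end{lem}

\begin{proof}
The normal germs with nonzero reduced boundary are plt cyclic, non-plt cyclic or dihedral, with 1, 2 and 1 boundary branches \cite[Sec.~3.3]{Kol13}.

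A dihedral pair is the quotient of a non-plt cyclic pair by a monomial involution that interchanges the branches and fixes only the origin \cite[Not.~12]{Kol24}. It sends $x_l$ to a multiple of $x_{r+1-l}$. For even $r$ it would fix a curve in the torus, so $r=2s-1$. After conjugating by the torus, it interchanges $x_{s-1}$ and $x_{s+1}$. Since it fixes no curve, $x_s\mapsto-x_s$, hence $a_s$ is even. Thus dihedral pairs are folded.

A non-normal $S$ is determined by its normalization and an involution $\tau$ of the normalized conductor, which preserves the different \cite[Sec.~5.1]{Kol13}. The different has coefficient $<1$ for plt germs and $1$ for the others. Start with a branch of $D$ and follow $\tau$. Since $S$ is connected in codimension 1, we run through the whole normalization. We get a sequence of non-plt cyclic germs, which ends with a second branch of $D$, with a dihedral germ, or with a branch that $\tau$ maps to itself.

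Every automorphism of one branch of $(xy=0)/\frac1n(1,q)$ is induced by some $(x,y)\mapsto(xg(x^n),y)$, which is the identity on the other branch. So we can normalize the gluings one by one, and $(S,D)$ depends only on the sequence and its ending. The three endings give, respectively, a chain pair, a folded pair with $a_s<\infty$, and a folded pair with $a_s=\infty$.
\end{proof}

\begin{defn}
Let $(A,\fm)$ be a local Artin $\CC$-algebra. A {\it flat deformation} of $(S,D)$ over $A$ is a deformation $\mathbf D\subset\mathbf S$ of $D\subset S$ with both schemes flat. It is a {\it KSB deformation} if all the sheaves $\omega^{[m]}_{\mathbf S/A}(m\mathbf D)$ are flat and commute with base change. A family over $V$ is {\it semi-universal} if the map from $V$ to the functor of KSB deformations is smooth, and bijective on tangent spaces.
\end{defn}

\begin{lem}\label{flat.lem}
Every flat deformation of $(S_\ba,D_\ba)$ is KSB. The KSB deformations of $(S_\ba,D_\ba)/\sigma$ correspond to the $\sigma$-equivariant flat deformations of $(S_\ba,D_\ba)$.
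\end{lem}

\begin{proof}
The forms $d\log x_l\wedge d\log x_{l+1}$ glue to a generator $\Omega$ of $\omega_{S_\ba}(D_\ba)$. So the ideal of $\mathbf D$ and $\omega_{\mathbf S/A}$ are both flat liftings of $\omega_{S_\ba}$. They are isomorphic since $\operatorname{Ext}^1(\omega_{S_\ba},\omega_{S_\ba})=0$. Thus $\omega_{\mathbf S/A}(\mathbf D)$ is free.

At a fixed point of $\sigma$ other than the origin, take the largest $l<s$ with $x_l\neq0$. The equation for $x_lx_{2s-l}$ gives a contradiction. Also $\sigma^*\Omega=-\Omega$, so $S_\ba$ is the index 1 cover of the folded pair. A KSB deformation $(\mathbf S,\mathbf D)$ of the latter gives the equivariant flat deformation with algebra $\mathcal O_{\mathbf S}\oplus\omega_{\mathbf S/A}(\mathbf D)$ and ideal $\mathcal O_{\mathbf S}(-\mathbf D)\oplus\omega_{\mathbf S/A}$. Taking eigensheaves reverses this; compare \cite[2.23]{Kol23}.
\end{proof}

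\section{Normal forms}\label{nf.sec}

The arguments of this section and the next are unchanged if some $f_l$ has leading term $-x^{a_l}$, as happens in the folded case.

\begin{notation}\label{std.not}
The monomials $x_l^px_{l+1}^q$ with $p,q\geq0$ are called {\it standard.} Give $x_l$ weight $\lambda_l:=(l+1)(r+2-l)$, and give $\fm$ an integer weight larger than $2\max\lambda_l$. This defines an order function $\ord$ on $A[[x_0,\dots,x_{r+1}]]$.

A {\it standard algebra} is a quotient $R$ of this ring such that
\begin{enumerate}
\item every element has a unique expansion as a series in standard monomials,
\item for $|i-j|\geq2$, the expansion $P_{ij}=P_{ji}$ of $x_ix_j$ has order $>\lambda_i+\lambda_j$.
\end{enumerate}
The expansion $\rho(g)$ of a power series $g$ is then obtained by repeatedly replacing $x_ix_j$ by $P_{ij}$. Each replacement raises the order.

The {\it excess} of a term of $P_{ij}$ is its order minus $\lambda_i+\lambda_j$. A term is {\it inner} if it involves only variables strictly between $x_i$ and $x_j$, and {\it outer} otherwise. Constant terms are inner. We say that $R$ is in {\it normal form} if there are no outer terms. Then $P_{l-1,l+1}=f_l(x_l)$ for some series $f_l$, and the standard series in $x_i,\dots,x_j$ form a subalgebra, again in normal form.

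The ring $R_0$ of $S_\ba$ is in normal form. Indeed, (1) holds on each toric component, and (2) follows from (\ref{chain.not}.1) since $\lambda_l$ is strictly concave.

Let $(R,J)$ be the ring and ideal of a flat deformation of $(S_\ba,D_\ba)$. By {\it coordinates} we mean liftings of the $x_l$ such that $x_1,\dots,x_r\in J$. By flatness, they make $R$ a standard algebra, and the powers of $x_0$ and $x_{r+1}$ form a topological basis of $R/J$. So $J=(x_1,\dots,x_r)$, and no $x_0^p$ or $x_{r+1}^p$ with $p\geq0$ occurs in the expansion of an element of $J$.
\end{notation}

\begin{lem}\label{uniq.lem}
Let $R,R'$ be in normal form, and set $h_{ij}:=P_{ij}-P'_{ij}$. If all terms of the $h_{l-1,l+1}$ have excess $\geq N$, then so do all terms of all the $h_{ij}$. In particular, $R$ is determined by $f_1,\dots,f_r$.
\end{lem}

\begin{proof}
Let $\gamma\mu$ be a term of some $h_{ij}$ with the smallest possible excess $M$, and assume that $M<N$. Then $|i-j|\geq3$. After possibly interchanging $i$ and $j$, there is an $l$ strictly between them such that $|l-j|\geq2$ and $x_l\mu$ is standard. Set $w:=\lambda_i+\lambda_j+\lambda_l$.

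The replacement procedure shows that $\ord(\rho(g)-\rho'(g))\geq\ord g+M$ for every $g$. Take $g:=x_lP'_{ij}-x_iP'_{lj}$. It has order $>w$ and $\rho'(g)=0$. Since $x_lP_{ij}=x_iP_{lj}$ in $R$, we see that
$$
\rho(x_lh_{ij}-x_ih_{lj})=-\rho(g)
$$
has order $>w+M$. The nonstandard terms of $x_lh_{ij}-x_ih_{lj}$ have expansions of order $>w+M$. But the standard term $\gamma x_l\mu$ has order $w+M$, and it does not cancel since $x_i\nmid x_l\mu$. This is a contradiction.
\end{proof}

\begin{prop}\label{nf.prop}
Let $\fb\subset\fm$ be an ideal with $\fm\fb=0$, and $(R,J)$ a flat deformation of $(S_\ba,D_\ba)$ over $A$. Assume that $R/\fb R$ has coordinates in which it is in normal form, with $\bar f\in W_\ba(A/\fb)$. Then these lift to coordinates in which $R$ is in normal form, with $f\in W_\ba(A)$.
\end{prop}

\begin{proof}
Start with any lifting of the coordinates. Let $h_{ij}$ be the outer part of $P_{ij}$. Its coefficients are in $\fb$. Let $M>0$ be the smallest excess of an outer term.

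\medskip
{\it Claim \ref{nf.prop}.1.} Assume that $l<i\leq j-2$ or $j+2\leq i<l$, and set $w:=\lambda_i+\lambda_j+\lambda_l$. Then every standard term of $x_lh_{ij}-x_ih_{lj}$ that is divisible by $x_l$ has order $>w+M$.

\medskip
To see this, expand both sides of $x_lP_{ij}=x_iP_{lj}$ modulo order $>w+M$. The products $x_lh_{ij}$ and $x_ih_{lj}$ contribute just their standard terms. The inner parts give products of order $>w$, so in expanding them we may use inner terms only. Then $x_l$ never appears on the right. On the left, a nonconstant inner monomial of $P_{ij}$ contains a variable that is not adjacent to $x_l$, so one replacement removes $x_l$ for good. The constant term of $P_{ij}$ gives the monomial $x_l$, which does not occur in $x_lh_{ij}-x_ih_{lj}$. This proves the claim.

Let $\gamma\mu$ be a term of $h_{ij}$ of excess $M$. If $\mu$ is divisible by neither $x_i$ nor $x_j$, then all its variables lie beyond one of them, say beyond $x_i$. Choosing $x_l\mid\mu$, we contradict (\ref{nf.prop}.1). So $\mu$ is divisible by exactly one of $x_i,x_j$.

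Now fix $j$ and a standard monomial $\nu$. Let $I$ be the set of those $i$ for which $|i-j|\geq2$ and $x_i\nu$ is standard. For $i\in I$, let $\gamma_i$ be the coefficient of $x_i\nu$ in $P_{ij}$. If $i,l\in I$ are adjacent, then $x_ix_l\nu$ is standard, so (\ref{nf.prop}.1) gives
$$
\ord\bigl((\gamma_i-\gamma_l)\nu\bigr)>\lambda_j+M.
$$
We choose $\gamma(j,\nu)\in\fb$ as follows.
\begin{itemize}
\item Suppose that $1\leq j\leq r$ and $\nu$ is a power of $x_0$ or $x_{r+1}$, possibly $\nu=1$. Each maximal interval of $I$ then contains an $e\in\{0,r+1\}$ such that $x_e\nu$ is a power of $x_e$. Here $\gamma_e=0$, since $x_ex_j\in J$. Set $\gamma(j,\nu):=0$.
\item In all other cases $I$ is an interval. Let $\gamma(j,\nu)$ be any of the $\gamma_i$, or $0$ if $I=\emptyset$.
\end{itemize}
Set $\xi_j:=\sum_\nu\gamma(j,\nu)\nu$. Then $\ord\xi_j\geq\lambda_j+M$, and $\xi_j\in J$ for $1\leq j\leq r$. By construction, $h_{ij}$ agrees with $\rho(x_i\xi_j+x_j\xi_i)$ modulo excess $>M$. Since $P_{ij}$ has positive excess, substituting $x_l-\xi_l$ into it changes it only in excess $>M$. So in the coordinates $x_l-\xi_l$ all outer terms have excess $>M$. Repeating this, we converge to a normal form.

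It remains to remove the terms of high degree. If $a_l<\infty$, write
$$
f_l=x^{a_l}(1+g(x))+(\text{terms of degree}<a_l),\quad\text{where } g\in\fb[[x]].
$$
Choose integers $n_j$ with $n_j=0$ for $j\leq l$, $n_{l+1}=1$, and $n_{j-1}+n_{j+1}=a_jn_j$ whenever $j>l$ and $a_j<\infty$. Replace $x_j$ by $x_j(1-n_jg(x_l))$. This changes $P_{ij}$ by an integer multiple of $g(x_l)$ times the right hand side of (\ref{chain.not}.1). The change is $0$ unless $i<l<j$, since the other equations are homogeneous for the weights $n_j$. So we keep the normal form and the $f_j$ for $j\neq l$, and we subtract $x^{a_l}g$ from $f_l$.
\end{proof}

\section{Solving the recursion}\label{eq.sec}

\begin{prop}\label{exist.prop}
Let $f\in W_\ba(A)$. There is an algebra $R(f)$ in normal form, with these $f_l$ and with $P_{ij}(0)=0$ for all proper $(i,j)$, iff $f\in V_\ba(A)$. In this case also $P_{0,r+1}(0)=\Phi_{0,r+1}(f)$.
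\end{prop}

\begin{proof}
We prove the following for every $(i,j)$.

\medskip
{\it Claim \ref{exist.prop}.1.} If $\Phi_{i'j'}(f)=0$ for all $[i',j']\subsetneq[i,j]$, then there is an algebra in normal form in the variables $x_i,\dots,x_j$ with the given $f_l$. It satisfies $P_{i'j'}(0)=\Phi_{i'j'}(f)$ for all $[i',j']\subseteq[i,j]$.

\medskip
The case $(0,r+1)$ gives the existence of $R(f)$. Conversely, assume that $R(f)$ exists. Applying the claim and (\ref{uniq.lem}) to its subalgebras, we get $\Phi_{ij}(f)=P_{ij}(0)$ by induction on $j-i$.

To prove the claim, assume first that all the $a_l$ are finite. In $\Lambda:=A[x_0^{\pm1},x_1^{\pm1}]$ define recursively $x_{l+1}:=f_l(x_l)/x_{l-1}$. Modulo $\fm$ these are the monomial generators of the toric ring. So they are units, $\Lambda$ is the Laurent polynomial ring in any $x_l,x_{l+1}$, and the standard monomials are linearly independent over $A$. Let $M_{ij}$ be the span of the standard monomials in $x_i,\dots,x_j$. We show by induction on $j-i$ that $x_ix_j$ equals some $P_{ij}\in M_{i+1,j-1}$ with $P_{ij}(0)=\Phi_{ij}$. This is clear for $j-i=2$, so let $j-i\geq3$.

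Take $i\leq h<l<j$ with $(h,l+1)\neq(i,j)$. Then $x_h=P_{h,l+1}/x_{l+1}$, and $P_{h,l+1}$ has no constant term. Descending induction on $h$ shows that
$$
x_h\ \text{ is a linear combination of the }\ x_l^px_{l+1}^{-q}\ \text{ with }\ 1\leq q\leq(l-h)p.
\eqno{(\ref{exist.prop}.2)}
$$
The same holds with the order of the variables reversed. Hence $M_{i+1,j-1}$ is contained in both $U^+:=A[x_{i+1}^{\pm1},x_{i+2}]$ and $U^-:=A[x_{j-2},x_{j-1}^{\pm1}]$. The complex of free $A$-modules
$$
M_{i+1,j-1}\to U^+\oplus U^-\to\Lambda
$$
is exact modulo $\fm$, because a plane cone is the intersection of its two half planes. So it is exact, and $M_{i+1,j-1}=U^+\cap U^-$. By (\ref{exist.prop}.2),
$$
x_ix_j=(x_i/x_{j-2})\,f_{j-1}(x_{j-1})\in U^-.
$$
Symmetrically $x_ix_j\in U^+$. This gives $P_{ij}$.

By (\ref{exist.prop}.2), the nonconstant monomials of $P_{ij}$ lie in $x_{j-1}A[x_{j-1},x_j^{\pm1}]$. So $P_{ij}(0)$ is the coefficient of $x_{j-1}^0x_j^{-1}$ in $x_i$. To compute it, start with $x_i=x_i^1x_{i+1}^0$ and substitute, for $l=i+1,\dots,j-1$,
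$$
x_{l-1}^{\alpha_l}x_l^{-\alpha_{l-1}}=\sum_{\alpha_{l+1}}\Bigl(\bigl[x^{\alpha_{l-1}+\alpha_{l+1}}\bigr]f_l^{\alpha_l}\Bigr)\,x_l^{\alpha_{l+1}}x_{l+1}^{-\alpha_l}.
$$
After each step with $l<j-1$, the terms that violate $0<\alpha_l\leq r\alpha_{l+1}$ add up to $0$ by (\ref{exist.prop}.2), so we can discard them. The result is (\ref{eq.not}.1).

Any monomial in $x_i,\dots,x_j$ is brought into $M_{ij}$ in finitely many steps, by always replacing the product of its two extreme variables. So $M_{ij}$ is a flat $A$-algebra, and its completion at the origin proves the claim.

In general, for $N\gg0$ replace each $f_l$ with $a_l=\infty$ by $x^N+(f_l\bmod x^N)$. This does not change any $\Phi_{i'j'}$, so we get algebras $R^{(N)}$. By (\ref{uniq.lem}), their series $P^{(N)}_{i'j'}$ converge to some $P_{i'j'}$. Let $R$ be defined by the relations $x_{i'}x_{j'}=P_{i'j'}$. Every element of $R$ has a standard expansion. Suppose that a standard series $g$ equals $\sum g_{i'j'}(x_{i'}x_{j'}-P_{i'j'})$. In $R^{(N)}$ it is then the expansion of $\sum g_{i'j'}(P^{(N)}_{i'j'}-P_{i'j'})$, whose order tends to $\infty$. Thus $g=0$, and $R$ is in normal form.
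\end{proof}

\begin{say}[Proof of Theorem~\ref{main.thm}]
Let $f\in V_\ba(A)$. Then $R(f)$ is flat, $R(f)/\fm R(f)=R_0$ by (\ref{uniq.lem}), and
$$
R(f)/(x_1,\dots,x_r)=A[[x_0,x_{r+1}]]/\bigl(x_0x_{r+1}-\Phi_{0,r+1}(f)\bigr)
$$
is flat. By (\ref{flat.lem}) and (\ref{uniq.lem}) we get a map from $V_\ba$ to the functor of KSB deformations. In the coordinates given by (\ref{nf.prop}), we have $P_{ij}(0)=0$ for proper $(i,j)$, since $x_ix_j\in J$. So the map is smooth by (\ref{exist.prop}).

Over $\CC[\epsilon]$, changing the coordinates by $\epsilon\xi_l$ changes $f_l(x_l)$ by
$$
\epsilon\bigl(x_{l-1}\xi_{l+1}+x_{l+1}\xi_{l-1}-a_lx_l^{a_l-1}\xi_l\bigr),
$$
where the last term is absent if $a_l=\infty$. Here $\xi_l\in(x_1,\dots,x_r)$. So the expression is killed by the map $R_0\to\CC[[x_l]]/(x_l^{a_l})$ that sends the other variables to $0$. Thus the first order deformation determines $f$, and our map is injective on tangent spaces.

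In the folded case, $\sigma$ acts on $R(f)$ for $f\in V^\sigma_\ba(A)$ by (\ref{uniq.lem}), and injectivity on tangent spaces follows from the above. For smoothness, assume in (\ref{nf.prop}) that $(R,J)$ and the coordinates modulo $\fb$ are equivariant. Let $x_l$ be the resulting coordinates. Then $x_s^*:=-\sigma(x_s)$ and $x^*_l:=\sigma(x_{2s-l})$ for $l\neq s$ also satisfy the conclusion of (\ref{nf.prop}). Since $\fb^2=0$, so do the averages $\frac12(x_l+x_l^*)$. These are equivariant, so their $f$ lies in $V^\sigma_\ba(A)$. \qed
\end{say}

\section{Zero chains}\label{comp.sec}

We call $\bk\in\mathbb N^r$ (semi)definite if $Q_\bk$ is positive (semi)definite. A {\it subchain} consists of consecutive entries. The following facts are well known.

\begin{lem}\label{zero.lem}
For $\bk\in\mathbb N^r$ the following are equivalent.
\begin{enumerate}
\item $\bk$ is semidefinite.
\item Every proper subchain is definite.
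\item No proper subchain is a zero chain.
\item $\bk\geq\bk'$ for some zero chain $\bk'$.
\end{enumerate}
The kernel of a zero chain is spanned by a positive integer vector $\alpha$ with $\alpha_1=\alpha_r=1$ and $\alpha_l\leq r\alpha_{l+1}$. Distinct zero chains are incomparable.
\end{lem}

\begin{proof}
A kernel vector solves $\alpha_{l-1}+\alpha_{l+1}=k_l\alpha_l$ with $\alpha_0=\alpha_{r+1}=0$. So it vanishes if $\alpha_1$ or $\alpha_r$ does. This gives (1)$\Rightarrow$(2). For $r\geq2$, the determinants of the subchains satisfy $K_{1,r}K_{2,r-1}=K_{1,r-1}K_{2,r}-1$, which gives (2)$\Rightarrow$(1). So a minimal subchain that is not definite is a zero chain, and (2)$\Leftrightarrow$(3).

It is clear that (4)$\Rightarrow$(1), and the converse is clear for $r=1$. If $r\geq2$ and all $k_l\geq2$, take $\bk'=(1,2,\dots,2,1)$. Otherwise some $k_l=1$. Completing the square in $y_l$ deletes this entry and lowers its neighbors by $1$. Apply induction, and then undo this operation.

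The same induction shows that the entries of a zero chain are $<r$. For its kernel vector with $\alpha_1=1$, the $\alpha_{l+1}=K_{1,l}$ are positive integers for $l<r$, and $\alpha_r=1$ by symmetry. Also $\alpha_l\leq k_{l+1}\alpha_{l+1}$. Finally, lowering any entry makes $Q_\bk(\alpha)$ negative.
\end{proof}

\begin{say}[Proof of Theorem~\ref{comp.thm}]
{\it The components.} Replacing each $\infty$ by a large even number only changes the smooth factor, so assume that $\ba$ is finite. Give the $c_{l,m}$ complex values, and let $k_l$ be the order of vanishing of $f_l$ at $0$. A nonzero summand of $\Phi_{ij}$ has $\alpha_{l-1}+\alpha_{l+1}\geq k_l\alpha_l$ for $i<l<j$. So the form of $(k_{i+1},\dots,k_{j-1})$ is $\leq0$ on $\alpha$. Thus $\Phi_{ij}=0$ if this subchain is definite. If it is a zero chain, then only its kernel vector contributes, and
$$
\Phi_{ij}=\textstyle\prod_{i<l<j}\bigl([x^{k_l}]f_l\bigr)^{\alpha_l}\neq0.
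$$
By (\ref{zero.lem}), $f$ satisfies the equations iff $\bk$ is semidefinite, and the components are as claimed in (\ref{comp.thm}.1).

In the folded case, $\bk$ is symmetric and $k_s$ is even. Splitting into symmetric and antisymmetric vectors, $Q_\bk$ is the orthogonal sum of $2Q_{(k_1,\dots,k_{s-1},k_s/2)}$ and $2Q_{(k_1,\dots,k_{s-1})}$. So $\bk$ is semidefinite, or a zero chain, iff $(k_1,\dots,k_{s-1},k_s/2)$ is. This gives the components in (\ref{comp.thm}.2).

\medskip
{\it Reducedness.} For $r\leq2$ the equations are linear. For $r=3$ they are $c_{l,0}$, $c_{1,1}c_{2,1}$ and $c_{2,1}c_{3,1}$, with $c_{2,1}=0$ in the folded case. These schemes are reduced.

Let $r\geq4$, so $s\geq3$ in the folded case. Take a monomial of $\Phi_{ij}$ with no factor $c_{l,0}$ and with $\nu$ factors of the form $c_{l,1}$. Then
$$
\textstyle 2\sum\alpha_l-2=\sum_{i<l<j}(\alpha_{l-1}+\alpha_{l+1})\geq2\sum\alpha_l-\nu,
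$$
so $\nu\geq2$. Thus all the equations lie in $(c_{l,0})_l+(c_{l,1})_l^2$. This ideal does not contain $c_{1,2}c_{2,1}c_{3,2}$, where we put $c_{l,2}:=1$ if $a_l=2$. But this monomial vanishes on every component, since no chain $\leq(2,1,2)$ is definite.

\medskip
{\it The general fibers.} Let $\ba$ be arbitrary again. For $a_l=\infty$, restrict to $\deg f_l<N$ for some large $N$. Set $w_0=w_1=1$ and $w_{l-1}+w_{l+1}=a_lw_l$, using $N$ in place of $\infty$. Give $x_l$ degree $w_l$ and $c_{l,m}$ degree $w_{l-1}+w_{l+1}-mw_l$. These degrees are positive, and the $P_{ij}$ are homogeneous by (\ref{uniq.lem}). So they are polynomials, and we have an algebraic family in which the standard monomials form a basis. The general fibers in Theorem~\ref{comp.thm} refer to this family.

Let $X$ be the fiber over a general point $f$ of a component. Then $\Phi_{0,r+1}(f)\neq0$, so the origin is not on $X$. On the chart $x_l\neq0$, the relations $x_j=P_{lj}/x_l$ eliminate all variables not adjacent to $x_l$. This embeds the chart as a closed subscheme of
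$$
\bigl(x_{l-1}x_{l+1}=f_l(x_l),\ x_l\neq0\bigr),
$$
or of $\mathbb G_m\times\mathbb A^1$ if $l\in\{0,r+1\}$. The target is an irreducible surface, and it is smooth since the nonzero roots of $f_l$ are simple. Adjacent variables are algebraically independent, so the embedding is an isomorphism. Thus $X$ is smooth, and so is its boundary $(x_0x_{r+1}=\Phi_{0,r+1})$.

At a fixed point of $\sigma$, take the largest $l<s$ with $x_l\neq0$. Then $x_l^2=P_{l,2s-l}(0)$, so $l=0$. Hence there are exactly two fixed points, both on the boundary. They give the two $A_1$ points. \qed
\end{say}

\section{Coefficients larger than $\frac12$}

\begin{defn}\label{ksba.defn}
Write $\Delta=\sum d_iD_i$, where the $d_i$ are distinct and the $D_i$ are reduced curves without common branches. A {\it KSBA smoothing} of $(0\in S,\Delta)$ is a flat family $X\to\mathbb D$ over a smooth curve germ, with $X_0=S$ and $X_t$ smooth for $t\neq0$, together with effective $\mathbb Z$-divisors $\mathbf D_i$. We require that $\mathbf D_i$ restricts to $D_i$ on $S\setminus\{0\}$, and that $K_X+\sum d_i\mathbf D_i$ is $\mathbb R$-Cartier.
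\end{defn}

As in \cite[Thm.~44]{Kol24}, we use the canonical modification to reduce to families where the canonical class and the boundary are separately $\QQ$-Cartier. We treat these first.

\begin{lem}\label{doubly.lem}
Let $(y\in Y_0,dC)$ be slc, where $C$ is a reduced curve through $y$ and $d>\frac12$. Let $(Y,d\mathbf C)$ be a KSBA smoothing such that $Y$ is canonical. Then $Y_0$ is smooth, or $(Y_0,dC)$ is as in (\ref{frac.thm}.1) or (\ref{frac.thm}.3).
\end{lem}

\begin{proof}
Let $\tilde Y\to Y$ be the index 1 cover for $K_Y$, with group $\mu_n$. Its central fiber is Gorenstein and slc, and the origin is not an lc center of it. So it is smooth, Du~Val, normal crossing or a pinch point \cite[4.21]{KSB88}. Thus $\tilde Y$ is a hypersurface, and its link is simply connected \cite[5.2]{Mil68}. The preimage $\tilde{\mathbf C}$ is $\QQ$-Cartier, and Cartier outside the origin. Hence it is Cartier.

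Suppose that $Y_0$ is not normal. Since $d>\frac12$, on each component of the normalization of $\tilde Y_0$, the preimage of $C$ meets the conductor with multiplicity $1$. This excludes the pinch point, where the multiplicity of a Cartier divisor is even. So, equivariantly, $\tilde Y=(uv=g(z,t))$ and $\tilde{\mathbf C}=(z=0)$. Let $n>1$. The action is free for $t\neq0$, so $g(0,t)\not\equiv0$, and $uv$ is invariant. An element interchanging the two planes would have fixed points on $(uv=g(0,t),\,z=0)$. Freeness on this surface and at the generic point of the double curve now gives (\ref{frac.thm}.1) with $m=\infty$.

Suppose that $Y_0$ is normal and singular. By \cite[3.10]{KSB88} it is of type $D$ or $E$, or it is $\Ah^2/\frac1{mn^2}(1,bmn-1)$ with $mn\geq2$. For types $D,E$, the fundamental cycle has a coefficient $\geq2$. Since $C$ is Cartier, this would force $d\leq\frac12$.

In the remaining case, the preimage of $C$ in $\Ah^2$ has a semi-invariant equation $h$. Since $\tilde{\mathbf C}$ is Cartier, $h$ involves only monomials $x^iy^j$ with $i\equiv j \bmod mn$. Its lc threshold is $>\frac12$, so its multiplicity is $2$ or $3$.
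\begin{itemize}
\item If the quadratic part is nondegenerate, we can arrange that $h=xy$. This is (\ref{frac.thm}.1).
\item If it has rank $1$, then $mn=2$, so the group is $\frac12(1,1)$ or $\frac14(1,1)$. Completing the square gives the first two series of (\ref{frac.thm}.3).
\item If it vanishes, then $mn=3$. If $y^3$ did not occur, $h$ would have order $\geq6$ for the weights $(2,1)$, and threshold $\leq\frac12$. So $y^3$ occurs, and likewise $x^3$. Semi-invariance forces $n=1$, and an equivariant coordinate change gives $h=x^3+y^3$. \qedhere
\end{itemize}
\end{proof}

\begin{say}[Differents]\label{diff.say}
In all cases of (\ref{doubly.lem}), $K_{Y_0}+C$ is Cartier. So the different of $(Y_0,C)$ on the normalization of a branch of $C$ has an integer coefficient $\delta_y$ at $y$. By inversion of adjunction, $\delta_y=0$ iff $Y_0$ and $C$ are smooth, and $\delta_y=1$ iff $(Y_0,C)$ is as in (\ref{frac.thm}.1). Here we allow $m=n=1$, which is a node on a smooth surface.
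\end{say}

\begin{say}[Proof of Theorem~\ref{frac.thm}]
{\it The listed pairs are smoothable.} For (\ref{frac.thm}.1), use $(uv=z^{mn}+t)/\mu_n$. The same family works for (\ref{frac.thm}.3), where $h$ is a semi-invariant polynomial in $u=x^{mn}$ and $v=y^{mn}$.

For (\ref{frac.thm}.2), take $X=\mathbb A^4/\!\!/\,\mathbb G_m$ and $t=uv-(z^pw^q)^m$. For $t\neq0$ the level set in $\mathbb A^4$ is smooth and the action on it is free, so $X_t$ is smooth. The functions $uv$ and $z^pw^q$ are invariant, and $K_X$ plus the boundary is $-\operatorname{div}(uv)-\theta\operatorname{div}(z^pw^q)$. For finite $m$, substituting $(u,v,z,w)=(y^{mq},x^{mp},x,y)$ maps the invariant monomials onto those of $\frac1{mpq+1}(q,-p)$. This gives the second description. For $m=\infty$, the components of $X_0$ are $\Ah^2_{uz}/\frac1p(1,q)$ and $\Ah^2_{vw}/\frac1q(1,p)$.

\medskip
{\it A small modification.} Conversely, take a KSBA smoothing and set $\boldsymbol\Delta:=\sum d_i\mathbf D_i$. By inversion of adjunction, $(X,\boldsymbol\Delta+S)$ is lc \cite[2.3]{Kol23}. On the canonical modification $X^c\to X$ \cite[1.31]{Kol13}, write the pull-back of $K_X+\boldsymbol\Delta$ as $K_{X^c}+\Delta^c$. Since $-\Delta^c$ is relatively ample, every exceptional divisor has positive coefficient in $\Delta^c$. Such a divisor would lie over $S$, contradicting that $(X,\boldsymbol\Delta+S)$ is lc. So $X^c\to X$ is small.

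On a canonical 3-fold, any Weil divisor becomes $\QQ$-Cartier and relatively ample on a small modification \cite[6.1]{Kaw88}. Apply this to the $\mathbf D_i$ in turn. We get a small morphism $\pi:Y\to X$ such that $Y$ is canonical, $K_Y$ is $\pi$-nef, the transforms $\mathbf B_i$ of the $\mathbf D_i$ are $\QQ$-Cartier, and some linear combination of $K_Y$ and the $\mathbf B_i$ is $\pi$-ample.

Set $B_i:=\mathbf B_i|_{Y_0}$. By adjunction $(Y_0,\sum d_iB_i)$ is slc, so $B:=\sum B_i$ is reduced. Two different $B_i,B_j$ can meet only at smooth points of $Y_0$. Indeed, at a singular point (\ref{doubly.lem}) would apply to $B_i$, $B_j$ and $B_i+B_j$. All three would have multiplicity $2$ or $3$ on $\Ah^2$, or all three would have two branches if $m=\infty$. This is impossible.

In particular, if $\pi$ is an isomorphism, then we are in case (\ref{frac.thm}.1) or (\ref{frac.thm}.3). So assume that $\pi^{-1}(0)$ is a curve.

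\medskip
{\it The exceptional curves.} Let $E$ be one of them. Then $(K_Y+\sum d_i\mathbf B_i)\cdot E=0$, not all the summands vanish, and $K_Y\cdot E\geq0$. So $\mathbf B_i\cdot E<0$ for some $i$, and $E\subset B_i$. We rewrite the equation as
$$
(1-d_i)(-\mathbf B_i\cdot E)+\sum_{j\neq i}d_j(\mathbf B_j\cdot E)=-(K_Y+\mathbf B_i)\cdot E=2-2g-\sum_y\delta_y.
\eqno{(*)}
$$
Here $g$ is the genus of the normalization of $E$, and the $\delta_y$ are as in (\ref{diff.say}) for $C=B_i$. For $j\neq i$, the $\mathbf B_j\cdot E$ are nonnegative integers.

No connected component of $B_i$ is complete, since it would deform to complete curves in the affine surfaces $Y_t$. So $E$ meets the rest of $B_i$, and the right hand side of $(*)$ is $0$ or $1$.

Suppose that $d_i=1$. Since $\frac12<d_j<1$ for $j\neq i$, $(*)$ shows that $E$ is disjoint from the other $B_j$. By connectedness, so is all of $\pi^{-1}(0)$. This is impossible, as $\Delta$ has a coefficient $<1$.

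Thus $d_i<1$, and both sides of $(*)$ equal $1$. So $E\cong\mathbb P^1$, and $(Y_0,B_i)$ is smooth along $E$ except at one point $y_E$, which is of type (\ref{frac.thm}.1). The other branch of $B_i$ at $y_E$ is not exceptional, since otherwise the two curves would form a complete connected component of $B_i$.

By $(*)$, at most one branch of the other $B_j$ meets $E$. If one does, then it is transversal and $d_j<1$. It does not pass through $y_E$. Otherwise $Y_0$ would be smooth along $E$, so $-\mathbf B_i\cdot E=(1-d_j)/(1-d_i)$ would be an integer $\geq2$. The boundary would then have multiplicity $2d_i+d_j\geq1+2d_j>2$ at $y_E$.

Hence $B$ is one of the chains
$$
D'-E'-E''-D'',\qquad D'-E'-D'',\qquad D'-E',
$$
where $E',E''$ are exceptional. The curves $D',E'$ have the same coefficient $d'$, and $E'',D''$ have the same coefficient $d''$. In the last case, add a general transversal germ $D''$ to $E'$, with $d'':=0$. Let $m',m''$ be the values of $m$ at $y_{E'},y_{E''}$, with $m'':=0$ if there is no $E''$.

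\medskip
{\it The toric computation.} Let $T$ be the component of $Y_0$ that contains the exceptional curves. The pair $(Y_0,B)$ is slc, and $K_{Y_0}+B$ has degree $0$ on these curves. So $T$ contracts to an lc germ with two boundary branches, and only lc places are contracted. Thus the contraction is toric.

Let $v_0,v_1,v_2,v_3$ be the primitive generators of the rays of $T$, with $v_2=v_3$ if $m''=0$. Here $v_1$ corresponds to $E'$, and $v_1,v_2$ is a basis. The ray $v_0$ corresponds to $D'$ if $m'<\infty$, and to the double curve otherwise; similarly for $v_3$.

The log discrepancy of $(S,\Delta)$ is a linear function with values $1-d'$ and $1-d''$ on $v_1$ and $v_2$. It vanishes on $v_1-v_0$ or on $v_0$. So $(1-d',1-d'')=\theta(p,q)$ for coprime positive integers $p,q$, and its kernel is generated by $\eta:=pv_2-qv_1$.

If $m'<\infty$, the cone $\langle v_0,v_1\rangle$ has Gorenstein index $p$, hence determinant $m'p^2$. So $v_0=v_1-m'p\eta$. Similarly, $v_3=v_2+m''q\eta$ if $m''<\infty$. If both are finite, then
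$$
\det(v_0,v_3)=1+(m'+m'')pq,
$$
and $x^py^q$ is invariant, where $D'=(x=0)$ and $D''=(y=0)$. This is (\ref{frac.thm}.2) with $m=m'+m''$.

Otherwise we may assume that $m'=\infty$. Then $v_0=-\eta$, and $m''<\infty$ since the cone $\langle v_0,v_3\rangle$ is strictly convex. A shear along $\eta$ maps this cone to $\langle-\eta,v_2\rangle$. So the corresponding component of $S$ is $\frac1q(1,p)$, where the first coordinate defines the double curve. The cone $\langle-\eta,v_1\rangle$ is of type $\frac1p(-1,q)$. By (\ref{frac.thm}.1), the other component through $y_{E'}$ is therefore $\frac1p(1,q)$. The gluing is unique, as in (\ref{class.lem}). This is (\ref{frac.thm}.2) with $m=\infty$. \qed
\end{say}

\begin{thebibliography}{GHK15}

\bibitem[Alt95]{Alt95} K.~Altmann, \emph{Minkowski sums and homogeneous deformations of toric varieties}, Tohoku Math. J. \textbf{47} (1995), 151--184.

\bibitem[BR13]{BR13} G.~Brown and M.~Reid, \emph{Diptych varieties, I}, Proc. London Math. Soc. \textbf{107} (2013), 1353--1394.

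\bibitem[Chr91]{Chr91} J.~A. Christophersen, \emph{On the components and discriminant of the versal base space of cyclic quotient singularities}, Lecture Notes in Math. 1462, Springer, 1991, 81--92.

\bibitem[Fil26]{Fil26} M.~Filip, \emph{Minkowski decompositions and universal equivariant deformations of toric pairs}, arXiv:2610.10230.

\bibitem[GHK15]{GHK15} M.~Gross, P.~Hacking and S.~Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES \textbf{122} (2015), 65--168.

\bibitem[Kaw88]{Kaw88} Y.~Kawamata, \emph{Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. \textbf{127} (1988), 93--163.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[Kol23]{Kol23} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Univ. Press, 2023.

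\bibitem[Kol24]{Kol24} J.~Koll\'ar, \emph{KSB smoothings of surface pairs}, J. Singul. \textbf{27} (2024), 89--111. Statements are quoted from, and numbered as in, arXiv:2306.14991.

\bibitem[KSB88]{KSB88} J.~Koll\'ar and N.~I. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. \textbf{91} (1988), 299--338.

\bibitem[Mil68]{Mil68} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Princeton Univ. Press, 1968.

\bibitem[Rie74]{Rie74} O.~Riemenschneider, \emph{Deformationen von Quotientensingularit\"aten (nach zyklischen Gruppen)}, Math. Ann. \textbf{209} (1974), 211--248.

\bibitem[Ste91]{Ste91} J.~Stevens, \emph{On the versal deformation of cyclic quotient singularities}, Lecture Notes in Math. 1462, Springer, 1991, 302--319.

\bibitem[Ste09]{Ste09} J.~Stevens, \emph{The versal deformation of cyclic quotient singularities}, arXiv:0906.1430.

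\end{thebibliography}

\end{document}
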